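\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\H{{\mathcal H}}
\def\Kill{{\mathcal A}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\B{{\mathcal B}}
\def\R{{\mathbb R}}
\def\lb{\underline{\ell}}
\def\dv{\mathop{\rm div}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Near Horizon Geometries across Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The near horizon limit of a degenerate Killing horizon is defined where a chosen generator is non-zero, and the limits for two generators are known to be locally isometric where both are defined. We determine, in any dimension and without field equations, when a single Near Horizon Geometry exists along an entire cut, fixed points included. With $k\geq 2$ independent degenerate generators it always does. It contains the limits for all generators and, away from their common zeros, it is a warped product with Lorentzian fibers of dimension $k+1$ and constant curvature. With one generator it exists if and only if the horizon data are static and reflection symmetric near the fixed points. This condition always holds to infinite order, holds exactly if the metric is analytic or the generator is complete, and fails for some smooth metrics. It always holds in $\Lambda$-vacuum, where one fixed point forces the data to be static on the whole cut, and forces $\Lambda>0$ if the cut is compact.
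\end{abstract}

\section{Introduction}

Magnifying a spacetime without bound around a degenerate Killing horizon produces its near horizon geometry (NHG); see \cite{KL} for a review. The construction requires the choice of a Killing vector generating the horizon, and it breaks down at the zeros of this vector. Both issues arise in the simplest examples. A null hyperplane of Minkowski spacetime is generated by a translation and also by null rotations, and every degenerate generator of a de Sitter horizon has zeros.

Mars, Paetz and Senovilla introduced multiple Killing horizons (MKHs) in \cite{MPS1} and studied the dependence on the generator in \cite{MPS2}. They proved that the NHGs of two degenerate generators are locally isometric on each connected region where neither generator vanishes, and that the cuts are then warped products. They left open the complete classification of these NHGs, and the problem of defining an NHG when the generator has fixed points. For $\Lambda$-vacuum they later gave a definition that admits fixed points, by evolving characteristic data from a bifurcation surface \cite{MPS3}. That paper also contains a second proof of uniqueness in vacuum and finds additional Killing vectors for horizons of order at least three. Its method relies on the field equations and provides the metric in the domain of dependence of a bifurcate horizon. Zeros of degenerate generators have also been studied in \cite{LP,Chr}, and horizon identities valid at zeros in \cite{MM}.

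This raises the following question. Is there one smooth spacetime, covering a full neighbourhood of the fixed points, which contains the near horizon limits of all generators at once? We answer it for arbitrary smooth metrics. If there are at least two independent degenerate generators the answer is yes, even at points where all of them vanish, and the spacetime can be written down explicitly. This also completes the local classification: the NHGs with an MKH of order $m\geq3$ are the warped products with $m$-dimensional Minkowski, de Sitter or anti-de Sitter fibers. If there is only one generator there is an obstruction, which we identify. It has vanishing Taylor series, it can be non-zero, and it vanishes for analytic metrics, for complete generators and in $\Lambda$-vacuum. In the last case we obtain a rigidity theorem: a degenerate horizon with a fixed point cannot rotate.

Our strategy is to start from the fixed points. At such a point the generator is a null rotation. Its orbits near the horizon are long parabolas, which leave on one side of the fixed set and return on the other, and smoothness of the metric at both ends severely restricts the horizon data. When there are several generators, every point is a fixed point of some linear combination, so these restrictions hold everywhere.

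Several ingredients come from earlier work. The idea of characterizing an NHG by data on a bifurcation surface is taken from \cite{MPS3}. Static NHGs were shown to be warped products with two-dimensional fibers in \cite{KLR}, and $AdS_3$ fibers appear in \cite{KLR,Col}. The splitting of the cut in lemma \ref{lem:split} is a local version of results of He, Petersen and Wylie \cite{HPW} and of \cite{MPS2}. The one-form used in the vacuum argument is a multiple of the Dunajski--Lucietti vector \cite{DL}, and its equation is closely related to the identity of \cite{KamL}.

The paper is arranged as follows. Section \ref{sec:basics} describes horizon data that are regular at fixed points, and defines NHGs in terms of them. Section \ref{sec:fixed} analyzes a single fixed point (theorem \ref{th:fixed}). Section \ref{sec:structure} treats several generators and constructs the explicit metrics (theorem \ref{th:warped} and proposition \ref{prop:model}). Section \ref{sec:vacuum} proves the vacuum rigidity (theorem \ref{th:vacuum}). In section \ref{sec:unique} we combine these results into the main theorem (theorem \ref{th:main}).

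\subsection{Notation}
$(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $n+1\geq3$, with connection $\nabla$ and curvature $R(Y,Y')=[\nabla_Y,\nabla_{Y'}]-\nabla_{[Y,Y']}$. A \emph{cut} of a null hypersurface is a connected spacelike submanifold $S$ of co-dimension two in $M$ contained in it. The metric, connection, rough Laplacian and Ricci tensor of $S$ are $\gamma$, $D$, $\Delta$ and $R_{AB}$. Indices $A,B$ refer to $S$ and are moved with $\gamma$. Products of one-forms are symmetrized. A tensor is \emph{flat} at a point if it vanishes there to infinite order.

\section{Basics on Degenerate Killing Horizons}\label{sec:basics}

Let $\H$ be a connected embedded null hypersurface.

\begin{definition}[Degenerate generator]
A Killing vector $\eta$ is a {\bf degenerate generator} of $\H$ if, on $\H$, it is tangent to the null geodesics ruling $\H$ and parallel along them. Its zeros on $\H$ are called {\bf fixed points}.
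\end{definition}

The degenerate generators form a vector space $\Kill_\H^{deg}$. A non-trivial Killing vector cannot vanish on an open piece of a hypersurface \cite[Appendix A]{MPS1}. Hence a non-trivial generator has a dense open subset of $\H$ as a degenerate Killing horizon, and $\H$ is then totally geodesic. The horizon is an MKH of order $m$ if it has exactly $m\geq2$ independent Killing generators, degenerate or not, and in that case $\dim\Kill_\H^{deg}\geq m-1$ \cite{MPS1}. From now on we fix a cut $S$ and a subspace $\Kill\subset\Kill_\H^{deg}$ of dimension $k\geq1$.

For $0\neq\eta\in\Kill$ put $S_\eta:=\{p\in S:\eta(p)\neq0\}$. Near $S_\eta$ there are Gaussian null coordinates, with $\eta=\partial_v$, $\H=\{u=0\}$ and $S=\{u=v=0\}$, in which
\begin{equation}
g=2dv\left(du+2u\,\check s+\tfrac12u^2\check h\,dv\right)+\check\gamma . \label{GNC}
\end{equation}
The {\bf near horizon limit} of $\eta$ is obtained by setting $u=0$ in $\check s,\check h,\check\gamma$:
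\begin{equation}
g_\eta=2dv\left(du+2u\,s+\tfrac12u^2h\,dv\right)+\gamma . \label{limit}
\end{equation}
It is the limit of the pull-backs of $g$ under $(u,v)\mapsto(tu,v/t)$ as $t\to0$. We have $\nabla_Y\eta=-s(Y)\eta$ for $Y$ tangent to $\H$, and $g(\eta,\eta)=hu^2+O(u^3)$. Consequently $(\gamma,s,h)$ do not change when the cut slides along the null geodesics of $\H$.

The quantities $s$ and $h$ diverge at fixed points, so we replace them. Choose null normals $\ell,\lb$ along $S$, with $\ell$ tangent to $\H$ and $g(\ell,\lb)=1$. For $Y,Y'$ tangent to $S$ define
$$
\nabla_Y\ell=\omega(Y)\ell,\qquad q(Y,Y'):=g(R(Y,\ell)Y',\lb),\qquad K:=g(R(\lb,\ell)\lb,\ell),
$$
and put $\Omega_{AB}:=D_A\omega_B-D_B\omega_A$. Each $\eta\in\Kill$ has the form $\eta|_S=w\ell$. Let $W$ be the space of these functions $w$, and let $Z\subset S$ be their common zero set. A quantity has weight $j$ if it is multiplied by $e^{-jf}$ under $\ell\to e^f\ell$, and on such quantities we set $\D:=D+j\omega$. Thus $w$ has weight one, and
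\begin{equation}
\mu(w):=|\D w|^2+Kw^2 \label{mu}
\end{equation}
has weight two. All these objects are smooth on the whole of $S$.

\begin{lemma}\label{lem:data}
Let $\eta\in\Kill$ and $\eta|_S=w\ell$.
\begin{itemize}
\item[(i)] On $S$ one has $\nabla_Y\eta=(\D_Yw)\ell$, $\nabla_\ell\eta=0$ and $\nabla_{\lb}\eta=-(\D w)^\sharp$. In particular, if $w$ and $\D w$ vanish at a point then $\eta=0$, and $\dim W=k$.
\item[(ii)] $\D_A\D_Bw=w\,q_{AB}$ and $q_{AB}-q_{BA}=\Omega_{AB}$.
\item[(iii)] On $S_\eta$ one has $s=-\D w/w$ and $h=\mu(w)/w^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two formulas in (i) follow from the definitions, and the third from the antisymmetry of $\nabla\eta$. A Killing vector is determined by its value and its derivative at one point. For (ii), use the identity $\nabla^2_{Y,Y'}\eta=R(Y,\eta)Y'$ and the fact that $\nabla_YY'-D_YY'$ is a multiple of $\ell$. The antisymmetric part of $q$ is given by the first Bianchi identity. In (iii) the formula for $s$ follows from (i). The field $\partial_u$ is geodesic and equals $\lb/w$ on $S$, so
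$$
h=\tfrac12\partial_u^2\,g(\eta,\eta)=|\nabla_{\partial_u}\eta|^2+g(R(\partial_u,\eta)\partial_u,\eta)=\frac{|\D w|^2}{w^2}+K. \qedhere
$$
\end{proof}

Item (ii) is a form of the master equation of \cite{MPS1}. The limit (\ref{limit}) always has the boost Killing vector $v\partial_v-u\partial_u$, and we take this property as the definition.

\begin{definition}[Near horizon geometry]\label{def:NHG}
An {\bf NHG of $(S,\Kill)$} is a spacetime $(M_0,g_0)$, with a null hypersurface $\H_0$ having $S$ as a cut and a linear map $\eta\mapsto\eta_0$ from $\Kill$ to $\Kill^{deg}_{\H_0}$, such that for suitable null normals $\ell,\lb$:
\begin{itemize}
\item[(a)] $\gamma$, $\omega$, $K$ and the function $w$ of each generator are the same as in $(M,g)$;
\item[(b)] there is a Killing vector $\xi$ with $\xi=0$, $\nabla_\ell\xi=\ell$ and $\nabla_{\lb}\xi=-\lb$ on $S$.
\end{itemize}
Its {\bf Fermi form} is the pull-back of $g_0$ to a neighbourhood of $S\times\{0\}$ in $S\times\R^2$ by $(p,\hat u,\hat v)\mapsto\exp_p(\hat u\lb+\hat v\ell)$.
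\end{definition}

Only the germ along $S$ will matter. In Fermi form $\xi=\hat v\partial_{\hat v}-\hat u\partial_{\hat u}$, and the flow of $\xi$ extends a germ to a region $|\hat u\hat v|<\delta(p)$, which contains the complete null geodesics of $\H_0$ through $S$.

\begin{lemma}\label{lem:unique}
\begin{itemize}
\item[(i)] Let $g_0$ be an NHG of $(S,\Kill)$ and $0\neq\eta\in\Kill$. In the Gaussian null coordinates of $\eta_0$ near $S_\eta$ one has $g_0=g_\eta$. Conversely, over each component of $S_\eta$, the limit $g_\eta$ is an NHG for the subspace $\R\eta$.
\item[(ii)] The Fermi forms of any two NHGs of $(S,\Kill)$ coincide near $S\setminus Z$ and have the same infinite jet along $S$.
\end{itemize}
\end{lemma}

\begin{proof}
The flow of $\xi$ fixes $S$ and rescales $\ell$, and $v$ is an affine parameter. Hence $\xi=v\partial_v$ on $\H_0$. The Killing vector $[\xi,\eta_0]+\eta_0$ then vanishes on a hypersurface, and so identically. The flow of $\xi$ therefore permutes the cuts $v=$ const and rescales $\eta_0$, which gives $\xi=v\partial_v-u\partial_u$. Invariance under $\xi$ makes $\check s,\check h,\check\gamma$ independent of $u$, and lemma \ref{lem:data}(iii) identifies them with $s,h,\gamma$. The converse follows from the same formulas, with $\ell=w^{-1}\partial_v$.

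By (i), two NHGs are related near any point of $S\setminus Z$ by an isometry that fixes $S$, $\ell$ and $\lb$. Such an isometry commutes with the normal exponential maps, so it is the identity in Fermi form. The last claim follows because $S\setminus Z$ is dense.
\end{proof}

\section{Fixed Points of Degenerate Killing Vectors}\label{sec:fixed}

In this section we consider one generator $\eta\neq0$. By lemma \ref{lem:data}(i) the zeros of $w$ are simple. They form a hypersurface $Z_\eta$ of $S$, near which $\mu(w)>0$. Wherever $\mu(w)>0$ there is a unique {\bf normalized frame} $\ell$, with the given time orientation, in which $\mu(w)=1$. In this frame $\D\mu(w)=2\omega$, and on $S_\eta$
\begin{equation}
w^2=\frac1h,\qquad \omega=\frac{dh}{2h}-s . \label{normalized}
\end{equation}
Let $\iota$ be the reflection in $Z_\eta$ along the $\gamma$-geodesics normal to it.

\begin{definition}[Symmetric fixed point]\label{def:sym}
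A point $p\in Z_\eta$ is {\bf symmetric} if, in the normalized frame, the tensors
\begin{equation}
\omega,\qquad \iota^*\gamma-\gamma,\qquad \iota^*w+w \label{obstruction}
\end{equation}
vanish near $p$. It is {\bf formally symmetric} if they are flat at $p$.
\end{definition}

By (\ref{normalized}) this notion is unaffected by sliding the cut. Take normal coordinates $(u,v,x,y)$ of $g$ at $p\in Z_\eta$, $y\in\R^{n-2}$, with $\partial_u=\lb$, $\partial_v=\ell$ and $\partial_x=(\D w)^\sharp$ at $p$. A Killing vector is linear in normal coordinates centred at one of its zeros, so lemma \ref{lem:data}(i) gives
\begin{equation}
\eta=x\partial_v-u\partial_x,\qquad e^{t\eta}(u,v,x,y)=\left(u,\;v+tx-\tfrac12t^2u,\;x-tu,\;y\right). \label{rotation}
\end{equation}
Since $\H$ is totally geodesic it is given by $u=0$, and we may assume that $S=\{u=v=0\}$. Observe that $e^{(2/z)\eta}$ maps $(xz,0,x,y)$ to $(xz,0,-x,y)$. For small $z$ the orbit joining these two points leaves the coordinate domain, so the hypothesis of the next lemma is not automatic.

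\begin{lemma}\label{lem:parabola}
Let $g$ be a Lorentzian metric near the origin for which (\ref{rotation}) is a degenerate generator of $\{u=0\}$. Assume that, for all small $(x,y)$ with $x\neq0$ and all $0<z\leq1$, the differential of the linear map $e^{(2/z)\eta}$ at $(xz,0,x,y)$ preserves $g$. Then the origin is symmetric.
\end{lemma}

\begin{proof}
For $\sigma\neq0$ and $\tau$ near zero, use the chart $(\tau,z,\sigma,y)\mapsto e^{\tau\eta}(\sigma z,0,\sigma,y)$. In it $\eta=\partial_\tau$, $\H=\{z=0\}$ and
$$
g=z^2\alpha\,d\tau^2+2\Gamma\,d\tau\,dz+2z\,\theta\,d\tau+2\beta\,dz+c\,dz^2+\tilde\gamma .
$$
Here $\alpha,\Gamma,c$ are functions, $\theta,\beta$ are one-forms and $\tilde\gamma$ is a symmetric tensor in the variables $(\sigma,y)$. They depend smoothly on $z$ and are independent of $\tau$. At $z=0$,
\begin{equation}
\gamma=\tilde\gamma,\qquad h=\frac{\alpha}{\Gamma^2},\qquad s=\frac{\theta-d\Gamma}{2\Gamma}. \label{readoff}
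\end{equation}
Near a point with $\tau=0$ and $z=z_0$, the map $e^{(2/z_0)\eta}$ reads
$$
(\tau,z,\sigma,y)\mapsto\left(\tau+\frac2{z_0}-\frac2z,\,-z,\,-\sigma,\,y\right).
$$
It pulls $d\tau$ back to $d\tau+2z^{-2}dz$ and $dz$ back to $-dz$. Let a prime denote evaluation at $-z$ followed by pull-back under $\sigma\mapsto-\sigma$. Comparing the $d\tau^2$ terms, the terms tangent to $S$, the $dz^2$ terms and the remaining mixed terms in $dz$, the hypothesis yields
$$
\alpha=\alpha',\qquad\tilde\gamma=\tilde\gamma',\qquad \alpha'-\Gamma'=\tfrac14z^2(c-c'),\qquad\theta'=-\tfrac12z(\beta+\beta').
$$
Let $z\to0$. On $S$, and for both signs of $\sigma$, we obtain $\alpha=\Gamma$ and $\theta=0$, and $\Gamma$ and $\gamma$ are invariant under $\sigma\mapsto-\sigma$. This isometry fixes $Z_\eta$, so it is $\iota$. Now (\ref{readoff}) and (\ref{normalized}) give $w^2=\Gamma$ and $\omega=0$. Since $w$ changes sign across $Z_\eta$, it is odd.
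\end{proof}

\begin{theorem}\label{th:fixed}
Every fixed point of a non-trivial degenerate generator $\eta$ is formally symmetric. It is symmetric in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is analytic;
\item[(b)] $\eta$ is a complete vector field;
\item[(c)] $g$ admits a Killing vector $\xi$ as in definition \ref{def:NHG}(b).
\end{itemize}
\end{theorem}

\begin{proof}
Work in the normal coordinates above. That $\eta$ is a degenerate generator of $\{u=0\}$ is expressed by
$$
\pounds_\eta g=0,\qquad \big(g(\eta,\cdot)\wedge du\big)\big|_{u=0}=0,\qquad d\big(g(\eta,\eta)\big)\big|_{u=0}=0 .
$$
These conditions are linear in $g$. As $\eta$ is a linear vector field, they hold for each homogeneous term of the Taylor series of $g$ at the origin. Thus they hold for the Taylor polynomial $g^{(j)}$ of any degree $j$, which is Lorentzian near the origin. Being polynomial, $g^{(j)}$ satisfies $\pounds_\eta g^{(j)}=0$ on all of $\R^{n+1}$, and so it is invariant under every $e^{t\eta}$. By lemma \ref{lem:parabola} the tensors (\ref{obstruction}) of $g^{(j)}$ vanish near the origin. Any finite jet of (\ref{obstruction}) at the origin depends only on a finite jet of the metric. Letting $j\to\infty$ shows that the tensors (\ref{obstruction}) of $g$ are flat.

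In case (a) these tensors are analytic, so they vanish. In case (b) the flow of $\eta$ consists of global isometries fixing $p$. Hence $\exp_p^*g$ is invariant under $e^{t\eta}$ on the whole domain of $\exp_p$, and lemma \ref{lem:parabola} applies.

In case (c) we have $\xi=v\partial_v-u\partial_u$ in the normal coordinates. For $z=1$ and small $(x,y)$, the orbit of $\eta$ joining $(x,0,x,y)$ to $(x,0,-x,y)$ stays near the origin, so the hypothesis of the lemma holds for $z=1$. For $0<z<1$ the boost $b_z:(u,v)\mapsto(zu,v/z)$ moves these two points to $(xz,0,\pm x,y)$, along orbits of $\xi$ which also stay near the origin. Since $b_z\,e^{2\eta}\,b_z^{-1}=e^{(2/z)\eta}$, the hypothesis holds for all $z\in(0,1]$.
\end{proof}

For smooth metrics the first statement of the theorem cannot be improved.

\begin{proposition}\label{prop:example}
In every dimension $n+1\geq3$ there is a smooth spacetime with a degenerate generator that has fixed points, none of which is symmetric.
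\end{proposition}

\begin{proof}
Let $\chi$ be smooth and supported in $(-\frac14,\frac14)$, with $\chi(0)=1$. On $\{|v|<1\}\subset\R^{n+1}$ put $\rho:=x^2+2uv$ and
$$
g=e^\Phi\left(2du\,dv+dx^2+|dy|^2\right),\qquad
\Phi:=\begin{cases}e^{-1/\rho}\chi(u/\rho)&\text{if }x>0\text{ and }\rho>0,\\ 0&\text{otherwise.}\end{cases}
$$
The function $e^{-1/\rho}\chi(u/\rho)$ of $(u,\rho)$, extended by zero to $\rho\leq0$, is smooth, and it is flat at all points outside the open cone $\rho>4|u|$. On $x=0$ we have $\rho\leq2|u|$, so $\Phi$ is smooth. The field (\ref{rotation}) annihilates $u$ and $\rho$, and therefore it is a Killing vector. Its norm is $e^\Phi u^2$, and it is a degenerate generator of $\{u=0\}$. On $S$ one has $\gamma=e^\Phi(dx^2+|dy|^2)$ and $h=e^{-\Phi}x^{-2}$, so $w=xe^{\Phi/2}$ in the normalized frame. Hence $|Dw|=1$ for $x<0$, while $|Dw|=1+x^{-2}e^{-1/x^2}$ for $x>0$. This excludes the reflection symmetry.
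\end{proof}

\section{Structure of near horizon geometries with several degenerate generators}\label{sec:structure}

We call the data {\bf static} if $\ell$ can be chosen on $S$ so that $\omega=0$ and $\mu(w)$ is constant for every $w\in W$.

\begin{proposition}\label{prop:static}
If $k\geq2$, the data are static on the whole of $S$.
\end{proposition}

\begin{proof}
By lemma \ref{lem:data}(ii),
\begin{equation}
\D_A\mu(w)=w\big(2T_A(w)+wD_AK\big),\qquad T_A(w):=q_{AB}\D^Bw+K\D_Aw . \label{Dmu}
\end{equation}
Let $W_p:=\{w\in W:w(p)=0\}$. It is non-trivial for every $p$, because $k\geq2$. If $0\neq w\in W_p$, theorem \ref{th:fixed} shows that $\D\mu(w)$ is flat at $p$, a statement which does not depend on the frame. The zero of $w$ is simple, so (\ref{Dmu}) gives $T(w)|_p=0$. Thus the linear map $w\mapsto T(w)|_p$ vanishes on $W_p$. On $S\setminus Z$ it follows that $T(w)=w\,b$ for a smooth one-form $b$ independent of $w$, and hence
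$$
\D\mu(w)=w^2(2b+dK).
$$
Using flatness for $0\neq w\in W_p$ once more, we find $2b+dK=0$ at $p$. By density, $\D\mu(w)=0$ on $S$ for all $w\in W$.

Now pick $w_*\neq0$ with a zero. Then $\mu(w_*)$ is parallel and positive at one point, so it is positive everywhere. In its normalized frame $\omega=\frac12\D\mu(w_*)=0$, and every $\mu(w)$ is constant.
\end{proof}

For the rest of this section we assume that the data are static, allowing also $k=1$. Then $\mu$ is a quadratic form on $W$, with polarization
\begin{equation}
\mu(w,w')=D_Aw\,D^Aw'+Kww' . \label{polar}
\end{equation}
It is positive definite on $W_p$, which is a hyperplane of $W$ for $p\notin Z$. Hence there is a basis $w_0,\dots,w_{k-1}$ in which $\mu={\rm diag}(\varepsilon,1,\dots,1)$ with $\varepsilon\in\{1,0,-1\}$. Let $I,J$ run from $0$ to $k-1$, let $i$ run from $1$ to $k-1$, and define
$$
\phi^2:=w_0^2+\varepsilon\sum_iw_i^2 .
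$$
This function is positive on $S\setminus Z$. For $\varepsilon=1$ this is clear. For $\varepsilon=0$ it holds because $w_0$ has no zeros. For $\varepsilon=-1$ it holds because evaluation at $p$ is a covector on $W$ with spacelike kernel, and is therefore timelike. We take $\phi>0$ on $S\setminus Z$.

On $\R^k$ put $G:=\varepsilon\,dX_0^2+\sum dX_i^2$, and consider the quadrics
\begin{align*}
\Sigma&:=\Big\{X_0^2+\varepsilon\sum X_i^2=1\Big\}\subset\R^k, & g_\Sigma&:=G|_\Sigma,\\
\N&:=\Big\{X_0^2+\varepsilon\Big(\sum X_i^2+2UV\Big)=1\Big\}\subset\R^{k+2}, & g_\N&:=(G+2dU\,dV)|_\N .
\end{align*}
They are, respectively, Riemannian of dimension $k-1$ and Lorentzian of dimension $k+1$, both of constant curvature $\varepsilon$. For $w=\sum c^Iw_I$ let
$$
X_w:=\sum c^IX_I,\qquad e_w:=\varepsilon c^0\partial_{X_0}+\sum c^i\partial_{X_i}.
$$
Then $e_w(X_{w'})=G(e_w,e_{w'})=\mu(w,w')$, and $G(e_w,\cdot)=dX_w$ on both quadrics. Finally, define $P:=(w_I/\phi):S\setminus Z\to\Sigma$, so that $w=\phi\,X_w\circ P$.

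\begin{lemma}\label{lem:split}
Locally on $S\setminus Z$ there is a product decomposition $S=\B\times\Sigma$, with second projection $P$, such that $\gamma=\bar\gamma+\phi^2g_\Sigma$, where $\bar\gamma$ is a metric and $\phi$ is a function on $\B$.
\end{lemma}

\begin{proof}
Let $\F_p:=\{Dw|_p:w\in W_p\}$, a distribution of rank $k-1$. For $w\in W_p$ we have $dw=\phi\,P^*dX_w$ at $p$, and both $|dw|^2_\gamma$ and $|dX_w|^2_{g_\Sigma}$ equal $\mu(w)$ there. These covectors $dX_w$ fill $T^*_{P(p)}\Sigma$. Hence $\ker dP=\F^\perp$, and $dP$ is a homothety of ratio $1/\phi$ on $\F$. So $\bar\gamma:=\gamma-\phi^2P^*g_\Sigma$ is positive semi-definite with kernel $\F$.

The fields $L_{w,w'}:=wDw'-w'Dw$ span $\F$, and they are Killing vectors of $\gamma$ by lemma \ref{lem:data}(ii). From (\ref{polar}),
$$
L_{w,w'}(w'')=\mu(w',w'')\,w-\mu(w,w'')\,w' .
$$
It follows that $L_{w,w'}(\phi)=0$, and that $L_{w,w'}$ is $P$-related to the Killing vector $X_we_{w'}-X_{w'}e_w$ of $\Sigma$. Thus these fields preserve $\bar\gamma$, and with it the kernel $\F$. So $\F$ is integrable, and $\bar\gamma$ and $\phi$ descend to the local leaf space $\B$.
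\end{proof}

\begin{theorem}\label{th:warped}
If the data are static, the metric
\begin{equation}
g_0=\gamma+\phi^2\left(2dU\,dV-2\varepsilon UV\,P^*g_\Sigma+\varepsilon\,\frac{(U\,dV+V\,dU)^2}{1-2\varepsilon UV}\right) \label{global}
\end{equation}
on $(S\setminus Z)\times\{2\varepsilon UV<1\}$ is an NHG over each component of $S\setminus Z$. Locally it is the warped product
\begin{equation}
g_0=\bar\gamma+\phi^2g_\N\qquad\text{on }\B\times\N . \label{warped}
\end{equation}
The generator with function $w$ corresponds to $\eta_0=X_w\partial_V-Ue_w$, and $\xi=V\partial_V-U\partial_U$.
\end{theorem}

\begin{proof}
The substitution $X=\sqrt{1-2\varepsilon UV}\,P$ turns (\ref{warped}) into (\ref{global}). The fields $\eta_0$ and $\xi$ are Killing vectors of $\N$, and hence of (\ref{warped}). Their lifts tangent to the fibers are unique, so they are globally defined. One has
$$
g_\N(\eta_0,\cdot)=X_w\,dU-U\,dX_w,\qquad g_\N(\eta_0,\eta_0)=\mu(w)U^2 ,
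$$
so $\eta_0$ is a degenerate generator of $\{U=0\}$. With $\ell=\phi^{-1}\partial_V$ and $\lb=\phi^{-1}\partial_U$ we get $\eta_0|_S=w\ell$, and $\xi$ satisfies definition \ref{def:NHG}(b).

It remains to compare $\omega$ and $K$. For $P\in\Sigma$ with $X_w(P)\neq0$, follow the flow of $\eta_0$ for a time $\tau$, starting from $(X,U,V)=(P,zX_w(P),0)$. This defines a map $\Theta_w:(P,\tau,z)\mapsto(X,U,V)\in\N$,
\begin{equation}
U=zX_w(P),\qquad X=P-\tau Ue_w,\qquad V=\tau X_w(P)-\tfrac12\mu(w)\tau^2U . \label{Theta}
\end{equation}
The tensor $\Theta_w^*g_\N$ is independent of $\tau$. Evaluating it at $\tau=0$ with the two formulas above gives $g_\Sigma+X_w^2(2d\tau\,dz+\mu(w)z^2d\tau^2)$. Extending $\Theta_w$ by the identity on $\B$, we obtain
\begin{equation}
\Theta_w^*g_0=\gamma+w^2\left(2d\tau\,dz+\mu(w)z^2d\tau^2\right). \label{pullback}
\end{equation}
With $v=\tau$ and $u=w^2z$ this is (\ref{limit}) with $s=-dw/w$ and $h=\mu(w)/w^2$. By lemma \ref{lem:data}(iii), the quantities $\omega$ and $K$ of $g_0$ agree with those of $g$.
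\end{proof}

The metric (\ref{global}) is regular at the zeros of each individual generator, but it degenerates at $Z$, where $\phi=0$. The next result deals with this set.

\begin{proposition}\label{prop:model}
Assume that the data are static and $Z\neq\emptyset$. If $k=1$, assume also that every point of $Z$ is symmetric. Then $Z$ is a submanifold of co-dimension $k$ in $S$, and an NHG exists over a neighbourhood of $Z$. On a domain in $Z\times\R^{k+2}$, with $y\in Z$ and $x\in\R^k$, it is given by
\begin{equation}
g_0=(1+\rho\,a)\left(2du\,dv+|dx|^2\right)-\tfrac14a\,d\rho^2+\hat\gamma,\qquad\rho:=|x|^2+2uv , \label{model}
\end{equation}
where $a=a(\rho,y)$ is a smooth function and $\hat\gamma=\hat\gamma(\rho)$ is a smooth family of metrics on $Z$. The generators are $x^I\partial_v-u\partial_{x^I}$, and $\xi=v\partial_v-u\partial_u$.
\end{proposition}

\begin{proof}
At a point of $Z$ we have $W_p=W$. Hence $\varepsilon=1$ and the $Dw_I$ are orthonormal on $Z$, which is therefore a submanifold of co-dimension $k$. Let $(x^I,y)$ be the Fermi coordinates of $(S,\gamma)$ about $Z$ defined by this normal frame, and let $r=|x|$. Along a geodesic normal to $Z$, all the $w_I$ solve the same equation $w''=q(\partial_r,\partial_r)w$, with $w_I(0)=0$ and $w_I'(0)=x^I/r$. So $w_I=\phi\,x^I/r$ and $P=x/r$. Lemma \ref{lem:split} and the Gauss lemma give
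$$
\gamma=dr^2+\phi^2g_\Sigma+\gamma_r ,
$$
where $\gamma_r$ is a metric on $Z$.

If $k\geq2$, the Killing vectors $L_{w_I,w_J}$ vanish on $Z$ and act as the rotations $x^I\partial_{x^J}-x^J\partial_{x^I}$. They preserve $\gamma$ and $\phi$, and they can map $x$ to $-x$. If $k=1$, the reflection $x\mapsto-x$ preserves $\gamma$ and $\phi$ by hypothesis. In both cases $\gamma_r$ and $\phi$ depend only on $(r,y)$. Restricting to a line through $x=0$, we see that $\gamma_r$ extends to a smooth even function of $r$, and $\phi$ to a smooth odd function with $\partial_r\phi=1$ at $r=0$. A smooth even function of $r$ is a smooth function of $r^2$, also with parameters \cite{Whi}. Hence
$$
\phi^2=r^2\left(1+r^2a(r^2,y)\right),\qquad\gamma_r=\hat\gamma(r^2).
$$
Extend $a$ and $\hat\gamma$ smoothly to small negative $\rho$, and define $g_0$ by (\ref{model}). This is a smooth Lorentzian metric near $\{u=v=0\}$, invariant under the Lorentz group of $2du\,dv+|dx|^2$.

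For $\rho=r^2>0$ put $(X,U,V)=(x,u,v)/r\in\N$. Then $2du\,dv+|dx|^2=dr^2+r^2g_\N$, and so $g_0=dr^2+\gamma_r+\phi^2g_\N$. This is (\ref{warped}), with the same Killing vectors. The null normal $\ell=(r/\phi)\partial_v$ is smooth and non-zero across $Z$. The conditions of definition \ref{def:NHG} hold off $Z$ by theorem \ref{th:warped}, and on $Z$ by continuity.
\end{proof}

\section{Fixed points in $\Lambda$-vacuum}\label{sec:vacuum}

Assume now that $Ric=\lambda g$, where $\lambda=2\Lambda/(n-1)$. The second fundamental form of $S$ is proportional to the null vector $\ell$, so it drops out of the Gauss equation. The components of the Einstein equations tangent to $S$ and along $(\ell,\lb)$ then read
\begin{equation}
q_{AB}=\tfrac12\left(R_{AB}-\lambda\gamma_{AB}+\Omega_{AB}\right),\qquad K=\lambda+q^A{}_A . \label{Einstein}
\end{equation}
The contracted Bianchi identity gives $D^Bq_{AB}=\frac12D_AK+\frac12D^B\Omega_{AB}$. Insert this and lemma \ref{lem:data}(ii) into the Ricci identity
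$$
\D^B\D_A\D_Bw-\D_A\D^B\D_Bw=(R_{AB}-\Omega_{AB})\D^Bw .
$$
With $T_A$ as in (\ref{Dmu}), the result is
\begin{equation}
2T_A(w)+wD_AK=wD^B\Omega_{AB}+4\Omega_{AB}\D^Bw, \label{Bianchi}
\end{equation}
which by (\ref{Dmu}) implies
\begin{equation}
w^2\,\D_A\mu(w)=\D^B\left(w^4\Omega_{AB}\right). \label{Proca}
\end{equation}
On $S_\eta$ this is a known consequence of the near horizon equations \cite{KL,DL}.

We use two classical results. The first is Aronszajn's theorem for systems \cite{Aro}: if a smooth tuple of tensor fields $f$ on a connected Riemannian manifold locally satisfies $|\Delta f|\leq C(|f|+|Df|)$ and is flat at one point, then $f=0$. The second is due to DeTurck and Kazdan \cite{DK}: a smooth Riemannian Einstein metric in dimension at least three is analytic in normal coordinates.

\begin{theorem}\label{th:vacuum}
Let $Ric=\lambda g$, and let $\eta\neq0$ be a degenerate generator with a fixed point on $S$. Then $\mu(w)>0$ on all of $S$, and $\omega=0$ in the normalized frame. In particular $ds=0$ on $S_\eta$. The metric $\gamma+w^2g_{{\mathbb S}^2}$, where ${\mathbb S}^2$ is the unit sphere, is Einstein with constant $\lambda$ on $S_\eta\times{\mathbb S}^2$, and every fixed point of $\eta$ is symmetric.
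\end{theorem}

\begin{proof}
Let $S'$ be a component of $\{\mu(w)>0\}$ that contains a fixed point, and use the normalized frame on $S'$. Equation (\ref{Proca}) is an equation for $\omega$ which degenerates on $Z_\eta$. We convert it into a regular elliptic system for
$$
\psi_A:=w^2\omega_A,\qquad\nu:=w\,\omega^AD_Aw .
$$
By theorem \ref{th:fixed}, the smooth fields $\omega$, $\psi$ and $\nu$ are flat at every point of $Z_\eta\cap S'$.

Call an expression \emph{quadratic of order $j$} if it is a finite sum of contractions of products $D^{j_1}\omega\otimes D^{j_2}\omega$, $j_1+j_2\leq j$, with smooth tensors and integer powers of $w$. Differentiation raises the order by one. If $j\leq3$, one factor in each product has at most one derivative, and is locally bounded by $C|w|^{-3}(|\psi|+|D\psi|)$. The other factor is flat on $Z_\eta$ and absorbs all negative powers of $w$. Hence such an expression is locally bounded by $C(|\psi|+|D\psi|)$.

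Equation (\ref{Proca}) reads
\begin{equation}
2\psi_A=D^B(w^4\Omega_{AB})+4w^4\Omega_{AB}\omega^B . \label{psi}
\end{equation}
Its divergence shows that $\dv\psi=2D^A(w^4\Omega_{AB}\omega^B)$ is quadratic of order two. Let $F_{AB}:=D_A\psi_B-D_B\psi_A$, so that $w^4\Omega_{AB}=w^2F_{AB}-2w(\psi_BD_Aw-\psi_AD_Bw)$. Using $\psi^BD_Bw=w\nu$, the Leibniz rule gives
\begin{align*}
D^B(w^4\Omega_{AB})={}&w^2\left(D^BF_{AB}+2D_A\nu\right)+2\left(|Dw|^2+w\Delta w\right)\psi_A\\
&-4w\,\psi^BD_AD_Bw-2w\,(\dv\psi)\,D_Aw .
\end{align*}
Up to terms linear in $\omega$ and $D\omega$ with smooth coefficients, lemma \ref{lem:data}(ii), (\ref{Einstein}) and $\mu(w)=1$ yield
\begin{equation}
D_AD_Bw=\tfrac12w\,(R_{AB}-\lambda\gamma_{AB}),\qquad|Dw|^2+w\Delta w=1-\lambda w^2 . \label{staticeq}
\end{equation}
When these relations are substituted in (\ref{psi}), the terms $2\psi_A$ cancel, and all remaining linear terms carry a factor $w^2$. Dividing by it,
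$$
D^BF_{AB}+2D_A\nu-2R_{AB}\psi^B=Q_A ,
$$
where $Q$ is quadratic of order two. Since $D^BF_{AB}=D_A\dv\psi+R_{AB}\psi^B-\Delta\psi_A$ and $D^AD^BF_{AB}=0$, we obtain
\begin{align*}
\Delta\psi_A&=2D_A\nu-R_{AB}\psi^B+D_A\dv\psi-Q_A,\\
\Delta\nu&=D^A(R_{AB}\psi^B)+\tfrac12\dv Q .
\end{align*}
The terms $D\dv\psi$, $Q$ and $\dv Q$ are quadratic of order at most three. Therefore
$$
|\Delta\psi|+|\Delta\nu|\leq C\left(|\psi|+|D\psi|+|D\nu|\right)
$$
locally on $S'$, including on $Z_\eta$ by continuity. Aronszajn's theorem gives $\psi=0$, and so $\omega=0$ on $S'$. Thus $\mu(w)$ is parallel on $S'$ and cannot reach zero along a curve leaving $S'$. Hence $S'=S$.

Equations (\ref{staticeq}) now hold exactly, and they are the Einstein equations for $\gamma+w^2g_{{\mathbb S}^2}$. It remains to prove the reflection symmetry near a point $p\in Z_\eta$. Write $\gamma=dx^2+\gamma_x$, where $x$ is the signed distance to $Z_\eta$. By theorem \ref{th:fixed}, $\gamma_x$ is even and $w$ is odd in $x$ to infinite order. On each side $\pm x\geq0$ we can therefore write
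$$
w^2=x^2\left(1+x^2a_\pm(x^2,y)\right),\qquad\gamma_x=\hat\gamma_\pm(x^2),
$$
where the two pairs $(a_\pm,\hat\gamma_\pm)$ are smooth for $\rho=x^2\geq0$ and have the same Taylor series at $\rho=0$. Near $(p,0)\in Z_\eta\times\R^3$ consider the smooth Riemannian metrics
\begin{equation}
g_\pm=(1+\rho\,a_\pm)|dX|^2-\tfrac14a_\pm\,d\rho^2+\hat\gamma_\pm,\qquad\rho=|X|^2 . \label{Euclid}
\end{equation}
For $X\neq0$ they are the two halves of $\gamma+w^2g_{{\mathbb S}^2}$, so they are Einstein. They have the same infinite jet at $(p,0)$. By the theorem of DeTurck and Kazdan they coincide in normal coordinates, so there is a local isometry between them whose differential at $(p,0)$ is the identity. For both metrics $\{X=0\}$ is totally geodesic, with the same induced metric and the same parallel normal frame $\partial_X$, and the lines $t\mapsto(y,tX)$ are geodesics. The isometry is therefore the identity map. Thus $a_+=a_-$ and $\hat\gamma_+=\hat\gamma_-$, and $p$ is symmetric.
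\end{proof}

The hypothesis of theorem \ref{th:vacuum} holds for some generator whenever $\dim\Kill_\H^{deg}\geq2$.

\begin{corollary}\label{cor:vacuum}
Let $(M,g)$ be $\Lambda$-vacuum.
\begin{itemize}
\item[(i)] If $S$ is compact and $\Lambda\leq0$, a non-trivial degenerate generator has no zeros on $S$ and is unique up to a constant factor.
\item[(ii)] In four dimensions, if $\eta\neq0$ has a fixed point on $S$, then $g_\eta$ has constant curvature.
\end{itemize}
\end{corollary}

\begin{proof}
If $\eta\neq0$ has a fixed point, integrating the second equation in (\ref{staticeq}) over a compact cut gives $\lambda\int_Sw^2={\rm vol}(S)>0$. This proves (i). In case (ii), equations (\ref{Einstein}) show that $K$ is the Gauss curvature of $\gamma$ and that $q=\frac12(K-\lambda)\gamma$. Then (\ref{Bianchi}) says that $w^3(3K-\lambda)$ is constant, and it vanishes at the fixed point. Hence $K=\lambda/3$, $D_AD_Bw=-\frac\lambda3w\gamma_{AB}$ and $1-|Dw|^2=\frac\lambda3w^2$. These equations state that the warped product (\ref{pullback}) has constant curvature $\lambda/3$.
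\end{proof}

Related four-dimensional statements can be found in \cite{LP,MPS3}.

\begin{proposition}\label{prop:vacmodel}
In $\Lambda$-vacuum, the metric (\ref{model}) can be chosen analytic and $\Lambda$-vacuum near $Z$.
\end{proposition}

\begin{proof}
Near $S\setminus Z$ the metric (\ref{warped}) is locally some $g_\eta$, which is a limit of Einstein metrics and so is Einstein. The Einstein equations of a warped product with fibers of constant curvature involve the fiber only through its dimension and curvature. Hence (\ref{model}) is Einstein for $\rho>0$, and so is its Riemannian analogue (\ref{Euclid}) with $X\in\R^{k+2}$. The latter is analytic by \cite{DK}, and $(y,X)$ are Fermi coordinates about a totally geodesic submanifold. Therefore, in analytic coordinates on $Z$, both $a$ and $\hat\gamma$ are analytic in $(\rho,y)$ at $\rho=0$. With their analytic continuation to $\rho<0$, the metric (\ref{model}) is analytic. Being Einstein for $\rho>0$, it is Einstein throughout.
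\end{proof}

\begin{remark}
Item (ii) of corollary \ref{cor:vacuum} does not extend to higher dimensions, even for compact cuts. For $5\leq n+1\leq9$, B\"ohm \cite{Bohm} constructed non-round Einstein metrics $dt^2+\phi_1^2g_{{\mathbb S}^2}+\phi_2^2g_{{\mathbb S}^{n-2}}$ on ${\mathbb S}^{n+1}$. Replace ${\mathbb S}^2$ by two-dimensional de Sitter space, as in \cite{GHP}, and use the analytic form of (\ref{model}) at the zero of $\phi_1$. The result is a vacuum horizon with cut ${\mathbb S}^{n-1}$, with fixed points, and with an NHG of non-constant curvature.
\end{remark}

\section{Existence and uniqueness of the NHG}\label{sec:unique}

\subsection{The main theorem}

\begin{theorem}\label{th:main}
Let $(M,g)$ be a smooth spacetime, $S$ a cut of a null hypersurface $\H$, and $\Kill$ a space of degenerate generators of $\H$ of dimension $k\geq1$, with common zero set $Z\subset S$.
\begin{itemize}
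\item[(i)] If $k\geq2$, an NHG of $(S,\Kill)$ exists along the whole of $S$. Near $S\setminus Z$ it is the metric (\ref{global}), locally a warped product with $(k+1)$-dimensional Lorentzian fibers of constant curvature. Near $Z$ it can be taken to be (\ref{model}).
\item[(ii)] If $k=1$, an NHG of $(S,\Kill)$ exists if and only if every point of $Z$ is symmetric. This is the case if $g$ is analytic, if the generator is complete, or if $g$ is $\Lambda$-vacuum. It fails for some smooth metrics in every dimension $n+1\geq3$.
\item[(iii)] For every non-trivial $\eta\in\Kill$, an NHG of $(S,\Kill)$ is isometric to the limit $g_\eta$ near $S_\eta$. Any two NHGs have the same Fermi form near $S\setminus Z$ and the same infinite jet along $S$.
\item[(iv)] If $g$ is $\Lambda$-vacuum, the NHG can be chosen $\Lambda$-vacuum on a full neighbourhood of $S$.
\end{itemize}
\end{theorem}

\begin{proof}
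Item (iii) is lemma \ref{lem:unique}. If $k=1$ and an NHG exists, theorem \ref{th:fixed}(c) applies to it. Its data are those of $g$, so every point of $Z$ is symmetric.

For existence, suppose that $k\geq2$, or that $k=1$ and all points of $Z$ are symmetric. Over $S\setminus Z$ an NHG is provided by proposition \ref{prop:static} and theorem \ref{th:warped} in the first case, and by $g_\eta$ in the second. In both cases the data are static near $Z$, so proposition \ref{prop:model} provides an NHG over an open set ${\mathcal T}\supset Z$. By lemma \ref{lem:unique} the two Fermi forms coincide near ${\mathcal T}\setminus Z$. So do the Killing vectors $\xi$ and $\eta_0$, which are determined by their values and derivatives on $S$.

Choose closed neighbourhoods ${\mathcal T}_1$, ${\mathcal T}_2$ of $Z$ with ${\mathcal T}_1\subset{\rm int}\,{\mathcal T}_2$ and ${\mathcal T}_2\subset{\mathcal T}$. Use the first metric over $S\setminus{\mathcal T}_1$ and the second over ${\rm int}\,{\mathcal T}_2$. The closure of the overlap lies in ${\mathcal T}\setminus Z$. Hence there is a continuous function $\delta>0$ on $S$ such that, on $\{|\hat u|,|\hat v|<\delta\}$, the two metrics are defined over their respective domains and agree over the overlap. Together they define an NHG of $(S,\Kill)$.

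The remaining claims in (ii) are theorems \ref{th:fixed} and \ref{th:vacuum} and proposition \ref{prop:example}. Item (iv) follows from proposition \ref{prop:vacmodel}, since each $g_\eta$ is $\Lambda$-vacuum.
\end{proof}

The main theorem of \cite{MPS2} is the restriction of (i) and (iii) to $S_\eta\cap S_\zeta$, for two generators $\eta,\zeta$ with functions $w,w'$. Near this set the isometry between their limits is $\Theta_{w'}^{-1}\circ\Theta_w$, with $\Theta$ given by (\ref{Theta}). In particular, the isometries associated with three generators compose consistently.

\begin{remark}
The uniqueness in (iii) cannot be strengthened to equality of germs at $Z$. The region $\rho<0$ in (\ref{model}) is the interior of the light cones of $Z$, and there $a$ may be changed by any function that is flat at $\rho=0$. Starting from Minkowski spacetime, this produces non-flat NHGs with the same data. Two analytic Fermi forms coincide near all of $S$, by (iii).
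\end{remark}

\begin{corollary}
Let $m\geq3$. If the horizon of a metric (\ref{limit}) is an MKH of order at least $m$, then near its cut the metric is locally a warped product $\bar\gamma+\phi^2g_\N$, with Riemannian base and $m$-dimensional Lorentzian fibers of constant curvature. In particular, it has at least $m(m+1)/2$ independent local Killing vectors. Conversely, every such warped product is locally of the form (\ref{limit}), with an MKH of order at least $m$.
\end{corollary}

\begin{proof}
The metric (\ref{limit}) is its own near horizon limit, and it has a space of $k=m-1$ degenerate generators containing $\partial_v$. For this space $Z=\emptyset$, and theorem \ref{th:main}(i) and (iii) apply. Conversely, the fiber can be rescaled so that $\varepsilon\in\{1,0,-1\}$. The warped product then takes the form (\ref{pullback}), and the fields $\xi$ and $X_w\partial_V-Ue_w$ span an $m$-dimensional space of generators of $\{U=0\}$.
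\end{proof}

\end{document}
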